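# Counting maximal sum-free sets and symmetric complete sum-free sets modulo a prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mathbb Z_p$ has $(C+o(1))\,p\,6^{p/18}$ maximal sum-free subsets and $(D+o(1))\,p\,2^{p/12}$ symmetric complete sum-free subsets. Here $C>0$ depends only on $p \bmod 18$, and $D>0$ only on $p\bmod 12$. Previously neither exponential growth rate was known. We also determine the typical structure of these sets, and the growth rate of the number of maximal sum-free sets in all abelian groups whose order has no small prime factor.

## 1. Introduction

A *Schur triple* is a solution of $x+y=z$. A subset $A$ of a finite abelian group $G$ is *sum-free* if it contains no Schur triple. It is *complete* if $A\cup(A+A)=G$, and *symmetric* if $A=-A$. Let $f_{\max}(G)$ be the number of inclusion-maximal sum-free subsets of $G$. Let $f_{\rm sc}(G)$ be the number of symmetric complete sum-free subsets. The latter are the connection sets of the Cayley graphs on $G$ that are maximal triangle-free graphs.

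### Previous results

Answering a question of Cameron and Erdős, Balogh, Liu, Sharifzadeh and Treglown [1, 2] found the asymptotic number of maximal sum-free subsets of $\{1,\dots,n\}$. In [2, Section 5] they posed the problem for abelian groups, and for primes $p$ they proved
$$6^{p/18-o(p)}\le f_{\max}(\mathbb Z_p)\le 3^{p/9+o(p)}.$$
Later work [3, 7, 15] gave sharp results for some groups with subgroups of small index, including asymptotic formulae for $\mathbb Z_2^k$ and $\mathbb Z_3^k$. See [8] for a recent account. To my knowledge the gap for $\mathbb Z_p$ has not been narrowed.

Haviv and Levy [10] proved $f_{\rm sc}(\mathbb Z_n)\ge 2^{(1/42-o(1))n}$, and characterized the symmetric complete sum-free subsets of $\mathbb Z_p$ of size at least $0.318p$. Motivated by the problem of estimating $f_{\rm sc}(\mathbb Z_p)$, Haviv [9] counted a subfamily of these large sets up to a constant factor.

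### New results

Throughout, $p$ is a large prime, and $c$ denotes a positive constant whose value may change.

**Theorem 1.** There are constants $C_r>0$ such that, for $p\equiv r \pmod{18}$,
$$f_{\max}(\mathbb Z_p)=\big(C_r+O(e^{-cp})\big)(p-1)\,6^{p/18}.$$

**Theorem 2.** There are constants $D_r>0$ such that, for $p\equiv r\pmod{12}$,
$$f_{\rm sc}(\mathbb Z_p)=\big(D_r+O(e^{-cp})\big)(p-1)\,2^{p/12}.$$

The constants are exponentially convergent limits of explicit finite counts. We do not evaluate them numerically.

We treat the two problems in parallel, with the following notation.

| | sets considered | $q$ | $\beta$ | seeds $\Sigma_a$ |
|---|---|---|---|---|
| Case I | all sets | $9$ | $6$ | $\{a,-2a\}$ |
| Case II | symmetric sets | $6$ | $2$ | $\{a,-a\}$ |

Let $J_k\subseteq\mathbb Z_p$ be the set of integers in $[p/3-k,\,2p/3+k]$. Call $A$ *$k$-standard* if
$$\Sigma_a\subseteq A\subseteq \Sigma_a\cup J_k\quad\text{for some integer } a \text{ with } |p-qa|\le k .$$
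A *dilate* of $A$ is a set $dA=\{dx:x\in A\}$ with $d\neq0$.

**Theorem 3.** Let $1\le k\le p/10^4$. All but a proportion $O(e^{-ck})$ of the sets counted in Theorem 1 (Case I) or Theorem 2 (Case II) have a $k$-standard dilate and have size $p/q+O(k)$.

In particular, a typical symmetric complete sum-free set has about $p/6$ elements, and the sets characterized in [10] form an exponentially small minority. We do not address the question in [9] about sets of one prescribed large size.

**Theorem 4.** Let $G$ be abelian of odd order $n$, and let $\ell$ be the least prime factor of $n$. Then $f_{\max}(G)\le 6^{(1+1/\ell)n/18+o(n)}$. If $\ell\to\infty$, then $f_{\max}(G)=6^{n/18+o(n)}$.

### Method

As in [1, 2], containers reduce the problem to counting maximal independent sets in a "link graph" on a sum-free set $B$. The Moon–Moser bound $3^{|B|/3}$ [16] suffices only when $|B|$ is below about $0.272p$. The structure of $B$ is known only above $0.313p$ [4].

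We bypass this gap by giving weight $3$ to each pair $\{x,-x\}\subseteq B$ and weight $2$ to every other element. The total weight $w$ is always at most $(p+1)/2$. We show that the link graph has at most about $6^{w/9}$ maximal independent sets (Sections 2 and 3). A stability version gives the rough structure (Section 4). We then obtain exact asymptotics by transferring the local irregularities of a set to a smaller prime, and applying stability there (Sections 5 and 6).

We use the prime number theorem in arithmetic progressions and the following results, in which $G$ is abelian of order $n$.

* **Containers** (Green–Ruzsa [6, Proposition 2.1]). There is a family of $2^{o(n)}$ subsets of $G$, each with $o(n^2)$ Schur triples, such that every sum-free set lies in one of them.
* **Removal** (Green [5]). For each $\varepsilon>0$ there is $\xi>0$ such that any subset of $G$ with at most $\xi n^2$ Schur triples can be made sum-free by deleting at most $\varepsilon n$ elements.
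* **Kneser's theorem.** For nonempty $X,Y\subseteq G$ we have $|X+Y|\ge|X|+|Y|-|H|$, where $H$ is the stabilizer of $X+Y$.
* **Lev's theorem** [14]. A sum-free $B\subseteq\mathbb Z_p$ with $|B|>0.33p$ has a dilate contained in $[|B|,p-|B|]$.

## 2. A weighted bound for maximal independent sets

Write $\operatorname{mis}(\Gamma)$ for the number of maximal independent sets of a graph $\Gamma$. The proofs in this section use weighted branching, in the style of "measure and conquer" [17]. Measuring stability by induced copies of the extremal graph follows Kahn and Park [12].

Consider a graph whose vertices are partitioned into *blocks* of four kinds:

* *pairs* of two non-adjacent vertices, of weight $3$;
* *light*, *heavy* and *free* single vertices, of weights $3/2$, $2$ and $3$ respectively.

Two distinct blocks are *joined* if some edge runs between them. Two vertices are *partners* if they are non-adjacent and lie in joined blocks. We call the graph *paired* if the following hold after its free vertices are deleted.

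* **(P1)** Between two joined pairs, at most one of the four possible edges is missing.
* **(P2)** Two partners of the same vertex never lie in joined blocks.
* **(P3)** The neighbours of a light vertex are heavy and pairwise non-adjacent.

A *prism* consists of three pairs, any two of which are joined by exactly three edges. By (P2), each of its vertices has exactly one partner in it. So its complement is a $6$-cycle, and it has six maximal independent sets.

Let $w(\Gamma)$ be the total weight. Let $t(\Gamma)$ be the largest number of disjoint prisms with no edges between them.

**Theorem 2.1.** Put $\rho=0.82$ and $\theta=6\rho^9>1$. Every paired graph satisfies
$$\operatorname{mis}(\Gamma)\le\rho^{-w(\Gamma)}\theta^{t(\Gamma)}\le 6^{w(\Gamma)/9}.$$

*Proof.* The second inequality follows from $t\le w/9$. For the first, take a counterexample of least weight, and subject to that with the fewest pairs.

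For a vertex set $U$, the graph $\Gamma-U$ is paired if the surviving vertex of each broken pair is declared heavy. We have $t(\Gamma-U)\le t(\Gamma)$, and the weight drops by
$$\Delta(U)=(\text{weight of the blocks inside }U)+\#\{\text{pairs meeting }U\text{ in exactly one vertex}\}.$$

The *mass* of a family of maximal independent sets is its size divided by $\rho^{-w(\Gamma)}\theta^{t(\Gamma)}$. The total mass exceeds $1$. Suppose a maximal independent set $I$ contains $Q$ and avoids $Q'$, and put $U=Q\cup N(Q)\cup Q'$. Then $I\setminus Q$ is a maximal independent set of $\Gamma-U$. So, when $U\ne\emptyset$, these sets $I$ have mass at most $\rho^{\Delta(U)}$.

We exclude configurations by showing that they force total mass at most $1$. To *branch on $v$* is to distinguish $v\notin I$ from $v\in I$. Put $\tau=\rho^2=0.6724$. For the numerical checks,
$$\rho^{1/2}<0.9056,\quad \rho^3<0.5514,\quad \rho^4<0.4522,\quad \rho^5<0.3708,\quad \rho^6<0.3041,\quad \rho^9<0.1677.$$

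**Step 1: single vertices.** There is no isolated vertex, since it would lie in every $I$.

Suppose $v$ is free. If $\Delta(N(v))\ge3/2$, branching gives mass at most $\rho^3+\rho^{9/2}<1$. Otherwise $N(v)$ is one vertex of a pair. Declaring $v$ heavy then preserves (P1)–(P3) and gives a counterexample of smaller weight. So there are no free vertices.

Every heavy vertex $h$ satisfies
$$\Delta(N(h))\le 7/2,\tag{1}$$
since otherwise branching gives mass at most $\rho^2+\rho^6<1$.

**Step 2: branching on a pair.** Let $X=\{x,\bar x\}$ be a pair. Let $R$ be the union of the blocks joined to $X$, and let $m$ be its weight. By (P1), $R=N(x)\cup N(\bar x)$. By (P3), $R$ contains no light vertex.

Let $x$ and $\bar x$ have $a$ and $b$ partners respectively. These $a+b$ vertices lie in distinct blocks. Write $m=2a+2b+\sigma$. A block of $R$ contributes to $\sigma$ as follows:

* a heavy vertex contributes $0$ or $2$, according as it sends one or two edges to $X$;
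* a pair contributes $1$ or $3$, according as it sends three or four edges to $X$.

Define $d(0)=0$, $d(1)=\tau$, and $d(j)=1$ for $j\ge2$. We have $\Delta(X\cup N(x))=3+\sigma+2b$. If $I\cap X=\{x\}$, then $I$ contains a neighbour of $\bar x$, which must be a partner of $x$. This is impossible if $a=0$, and it forces the partner into $I$ if $a=1$. So these sets have mass at most $\rho^{3+\sigma}\tau^b d(a)$.

The sets avoiding $X$ have mass at most $\rho^3$. Those meeting $X$ have mass at most $\rho^{3+\sigma}\Phi(a,b)$, where
$$\Phi(a,b)=\tau^{a+b}+\tau^b d(a)+\tau^a d(b).$$
For $a\ge b$, direct evaluation gives:

* $\Phi\le1.453$ always;
* $\Phi\le1.11$ if $b\ge1$ and $a+b\ge4$;
* $\Phi\le0.9$ if $a\ge3$ and $b\ge2$.

Since $\rho^3+1.453\rho^6<1$, we have $\sigma\le2$. We record four more consequences.

**(a)** *If $\sigma=2$, no vertex of $R$ has all its neighbours in $X$.* Such a vertex would lie in every $I$ avoiding $X$, giving total mass at most $\rho^4+1.453\rho^5<1$.

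**(b)** *No heavy vertex is adjacent to both vertices of a pair, or is joined to two joined pairs.* The first assertion follows from (1) and (a). The second then follows from (P2).

**(c)** *The pair $X$ is joined to exactly $\sigma\in\{1,2\}$ pairs, by three edges each.* It remains only to exclude $\sigma=0$. In that case, split $X$ into two light vertices. By (P2) the result is paired, and it is a counterexample with fewer pairs.

**(d)** *If $a=0$ or $b=0$, then $m\le5$.* Indeed, if $b=0$, then $\bar x\in I$ forces $x\in I$. If also $m\ge6$, branching on $\bar x$ gives mass at most $\rho+\rho^9<1$.

**Step 3: no pair has $\sigma=2$.** Suppose $X$ does, with $a\ge b$. By (d), $b\ge1$. Since $\rho^3+1.2\rho^5<1$, it suffices to replace $\Phi$ by a number at most $1.2$. So only $(a,b)=(1,1)$ and $(2,1)$ remain. Thus $R$ consists of two pairs $Y,Z$ and at most one heavy vertex.

For a partner $u$ of $x$ or $\bar x$, put $g(u)=\Delta\big(N(u)\setminus(X\cup R)\big)$. When $u$ is the only partner of a vertex, the factor $d(1)$ improves to $\tau\rho^{g(u)}$. When a vertex has two partners $u,u'$, branching on $u$ lets us replace $d(2)$ by
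$$\tau\rho^{g(u)}+\tau^2\rho^{g(u')}.\tag{2}$$

Suppose $Y$ and $Z$ are not joined. By (b), $R$ spans no edges. By (a), $g(u)\ge1$ for every partner $u$. So $\Phi(1,1)$ improves to $\rho^4+2\rho^5<1.2$, and $\Phi(2,1)$ improves to $\rho^5+\rho^6+2\rho^7<1.2$.

Suppose instead that $Y$ and $Z$ are joined. By (c), $P=X\cup Y\cup Z$ is a prism joined to no other pair. If $P$ is a component, then $t(\Gamma-P)\le t(\Gamma)-1$, and the total mass is at most $6\rho^9/\theta=1$.

Otherwise we may choose $X$ within $P$ to be joined to a heavy vertex $h$. Then $(a,b)=(2,1)$, and the partners of $x$ are $h$ and some $y\in P$. By (a) and (b), $g(h)\ge1$. All neighbours of $y$ outside $P$ are heavy, so $g(y)=0$ or $g(y)\ge2$.

If $g(y)\ge2$, then (2) is at most $\tau^2(1+\rho)$. If $g(y)=0$, then $I\cap X=\{x\}$ forces $y\in I$, and branching on $h$ gives the same factor $\tau^2(1+\rho)$. In both cases $\Phi$ improves to $\tau^3(3+\rho)<1.2$.

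**Step 4: there are no pairs.** Otherwise two pairs are joined to each other and to no other pair. Label them $\{x,\bar x\}$ and $\{y,\bar y\}$ so that they induce the path $x,\bar y,\bar x,y$.

Let $n_v$ be the number of heavy neighbours of a path vertex $v$. By (b), these four sets of heavy neighbours are disjoint. Put
$$i_v=\tau^{n_v},\qquad d_v=d(n_v),\qquad c_v=i_v+d_v.$$
A path vertex $v\in I$ excludes its heavy neighbours, which gives a factor $i_v$. A path vertex that is neither in $I$ nor adjacent to a path vertex in $I$ needs a heavy neighbour in $I$, which gives a factor $d_v$. Summing over the eight independent subsets of the path bounds the total mass by $\rho^6T$, where
$$T=i_{\bar x}c_x+i_{\bar y}c_y+(i_x+d_xd_{\bar y})(i_y+d_yd_{\bar x}).$$
It suffices to show $T\le3.26$. Checking $n_v=0$, $n_v=1$ and $n_v\ge2$ gives
$$c_v\le1.453,\qquad i_v+\tau d_v\le1.125,\qquad c_v+i_v^2/2\le1.58,\qquad \tau c_v+1.125\,i_v\le1.8 .$$
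Up to symmetry there are four cases.

* If $n_{\bar x}=n_{\bar y}=0$, then $T=c_x+c_y+i_xi_y\le3.16$.
* If $n_{\bar x}=1$ and $n_{\bar y}=0$, then $T\le c_y+\tau c_x+1.125\,i_x<3.26$.
* If $n_{\bar x}=n_{\bar y}=1$, then $T\le2\tau(1.453)+1.125^2<3.26$.
* If $n_{\bar x}\ge2$, then $x$ has at least three partners, and $\bar x$ has $n_x$ partners. Now (d) excludes $n_x=0$, and $\rho^3+0.9\rho^4<1$ excludes $n_x\ge2$. So $i_x=d_x=\tau$, and $T\le2\tau^3+c_y(\tau+i_{\bar y}+\tau d_{\bar y})<3.26$.

**Step 5: only light and heavy vertices remain.** If a vertex has degree one, then $I$ contains it or its neighbour. By (P3) the total mass is then at most $2\rho^{7/2}<1$. So all degrees are at least two, and by (1) there is a light vertex $v$.

If $\deg v\ge3$, branching gives mass at most $\rho^{3/2}+\rho^{15/2}<1$. Otherwise $v$ has two non-adjacent heavy neighbours $h,h'$. The three cases
$$v\in I,\qquad h\in I,\qquad h'\in I\text{ and }h\notin I$$
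give total mass at most $\rho^{11/2}+\rho^5+\rho^7<1$. This is the final contradiction. ∎

For symmetric sets, a variant of the Hujter–Tuza bound [11] suffices.

**Lemma 2.2.** Let some vertices of $\Gamma$ be *free*, of weight $2$. Let the others have weight $1$ and induce a triangle-free graph, whose largest induced matching has $t$ edges. If $w$ is the total weight, then $\operatorname{mis}(\Gamma)\le(7/5)^w(50/49)^t$.

*Proof.* Take a smallest counterexample and define mass as before, with $\rho_1=5/7$ and $50/49$ in place of $\rho$ and $\theta$. There are no isolated vertices. We exclude the following in turn:

* a free vertex, which gives mass at most $\rho_1^2+\rho_1^3<1$;
* a vertex of degree at least three, which gives at most $\rho_1+\rho_1^4<1$;
* an isolated edge, which gives at most $2\rho_1^2\cdot49/50=1$;
* any other vertex of degree one, which gives at most $\rho_1^2+\rho_1^3<1$.

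What remains is $2$-regular and triangle-free. The three cases of Step 5 give mass at most $2\rho_1^3+\rho_1^4<1$. ∎

## 3. Link graphs are paired graphs

In this section $G$ has odd order $n$, with least prime factor $\ell$. Put $w_0(B)=|B|+\frac12|B\cup-B|$. A class $\{x,-x\}\neq\{0\}$ contributes $0$, $2$ or $3$ to $w_0(B)$, according as it has $0$, $1$ or $2$ elements in $B$.

**Lemma 3.1.** If $B$ is sum-free, then $w_0(B)\le(n+n/\ell)/2$.

*Proof.* Assume $B\neq\emptyset$. The sets $B\cup-B$ and $B-B$ are disjoint. In particular the stabilizer of $B-B$ is a proper subgroup, so $|B-B|\ge2|B|-n/\ell$ by Kneser's theorem. ∎

The *link graph* $L_S[B]$ has vertex set $B$. Distinct $x,y$ are adjacent if one of $x+y$, $x-y$, $y-x$ lies in $S$. Such an element of $S$ is a *witness* of the edge.

**Lemma 3.2.** There is a family of $2^{o(n)}$ triples $(S,F,B)$ with the following properties.

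1. The sets $S$ and $F\cup B$ are sum-free, $|S|=o(n)$, and $L_S[B]$ has maximum degree at most $\log n$.
2. Every maximal sum-free set $A$ equals $S\cup F\cup I$ for some triple and some maximal independent set $I$ of $L_S[B]$. If $A$ is symmetric, then $S,F,B,I$ can be taken symmetric.

*Proof.* By containers and removal, $A\subseteq B_0\cup C$ for one of $2^{o(n)}$ pairs $(B_0,C)$ with $B_0$ sum-free and $|C|=o(n)$. There are $2^{o(n)}$ choices of $S=A\setminus B_0$. Delete from $B_0$ every $x$ for which $S\cup\{x\}$ is not sum-free. For $I\subseteq B_0$, the set $S\cup I$ is now sum-free exactly when $I$ is independent in $L_S[B_0]$. So $A\cap B_0$ is a maximal independent set.

Next apply the Kleitman–Winston procedure [13]. While the remaining graph has a vertex of degree greater than $\log n$, take the first such vertex $x$ in a fixed order. If $x\notin A$, delete it. If $x\in A$, put it in $F$ and delete it together with its neighbours. Let $B$ be the final vertex set.

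Then $A\cap B$ is a maximal independent set of $L_S[B]$. The set $B$ is determined by $S$, $B_0$ and $F$. Since $|F|\le n/\log n$, there are $2^{o(n)}$ choices of $F$.

For symmetric $A$, start from $B_0\cap-B_0$ and $C\cup-C$, and always process $x$ and $-x$ together. ∎

Link graphs need not satisfy (P2). The next lemma lets us pay for enough free vertices to repair this.

**Lemma 3.3.** For every $\varepsilon>0$ there is $\eta>0$ with the following property. For each sum-free $B\subseteq G$ there is a function $\delta:G\to[0,1]$, even if $B$ is symmetric, such that:

1. the set $D=\{x:\delta(x)>0\}$ can be made sum-free by deleting at most $\varepsilon n$ elements;
2. if $\psi(x)\in[0,3]$ depends only on $(\delta(x),\delta(-x))$, then $\sum_{x\in B}\psi(x)\le\sum_{x\in G}\delta(x)\psi(x)+15\varepsilon n$;
3. if $|B\cap(s+B)|\le\eta n$ and $|B\cap(s-B)|\le\eta n$, then $\delta(x)+\delta(s\pm x)\le1$ for all $x$ and both signs.

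*Proof.* Let $b=1_B$, and normalize Fourier coefficients so that $\sum_\chi|\hat b(\chi)|^2\le1$. Put $M=\lceil2\varepsilon^{-4}\rceil$, and take $\kappa$ small in terms of $\varepsilon$. Define the Bohr set
$$T=\{t:\ |\chi(t)-1|\le\kappa2^{-M}\text{ whenever }|\hat b(\chi)|\ge\kappa\}.$$
At most $\kappa^{-2}$ characters are involved. So by pigeonhole $|T|\ge c_\varepsilon n$, for some $c_\varepsilon>0$. Put $\eta=\varepsilon c_\varepsilon$.

For $j\ge1$, let $t_j$ be a sum of $2^j$ independent uniform elements of $T$, and put $\nu_j(\chi)=\mathbb E\chi(t_j)\in[0,1]$. Since $\nu_{j+1}=\nu_j^2$, telescoping gives $j\le M$ with
$$\sum|\hat b|^2(\nu_j^2-\nu_j^4)\le\varepsilon^4/2.$$
Write $t=t_j$, $\nu=\nu_j$ and $f(x)=\mathbb E_t\,b(x+t)$. Then
$$\mathbb E_{x,t}|f(x+t)-f(x)|^2=2\sum|\hat b|^2\nu^2(1-\nu)\le\varepsilon^4 .$$

For $\omega\in[1,2]$, put $\delta=\varepsilon\max(0,\lfloor f/\varepsilon-\omega\rfloor)$. Then $f-3\varepsilon\le\delta\le\max(0,f-\varepsilon)$. For uniformly random $\omega$ we have $\Pr[\delta(x)\ne\delta(y)]\le|f(x)-f(y)|/\varepsilon$. So we can fix $\omega$ with
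$$\Pr_{x,t}[\delta(x+t)\ne\delta(x)]\le\varepsilon.$$

For property 1, note that $|\hat b|(1-\nu)\le\kappa$ at every character. As $B$ is sum-free, $\sum\hat b\,|\hat b|^2=0$. Hence
$$\mathbb E_{x,y}f(x)f(y)f(x+y)=\sum\hat b\,|\hat b|^2(\nu^3-1)\le3\kappa .$$
Since $f\ge\varepsilon$ on $D$, the set $D$ has at most $3\kappa\varepsilon^{-3}n^2$ Schur triples. Apply the removal lemma.

For property 2, we have $\psi(x+t)\ne\psi(x)$ with probability at most $2\varepsilon$. Therefore
$$\mathbb E\,b\psi\le\mathbb E_{x,t}\,b(x)\psi(x+t)+6\varepsilon=\mathbb E f\psi+6\varepsilon\le\mathbb E\,\delta\psi+15\varepsilon.$$

For property 3, the distribution of $t$ is symmetric and takes each value with probability at most $1/|T|$. Therefore
$$f(x)+f(s\pm x)\le1+\Pr[x+t\in B\text{ and }s\pm(x+t)\in B]\le1+\eta n/|T|\le1+\varepsilon.$$
Now use $\delta\le\max(0,f-\varepsilon)$. ∎

**Proposition 3.4.** Fix $\varepsilon>0$, let $n$ be large, and let $(S,F,B)$ be a triple from Lemma 3.2. Then $L_S[B]$ can be made a paired graph whose pairs have the form $\{x,-x\}$ and whose weight is at most $(n+n/\ell)/2+18\varepsilon n$.

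*Proof.* Take $\eta$, $\delta$ and $D$ from Lemma 3.3. Call $s\in S$ *popular* if it violates the hypothesis of property 3. A popular element witnesses at least $(\eta n-1)/2$ edges, and each edge has at most three witnesses. So the set $S'$ of popular elements has size $O_\varepsilon(\log n)$.

Let $Z$ be the set of $x$ such that $2x$ lies in $S\cup-S$, or is a sum of two or three elements of $S'\cup-S'$. Since $n$ is odd, $|Z|=o(n)$. Call $x\in G$ *thin* if
$$\delta(x)\le\tfrac13,\qquad\text{or}\qquad \delta(x)\le\tfrac23\ \text{ and }\ \delta(x)+\delta(-x)\le1 .$$
Declare a vertex of $B$ free if it is thin or lies in $Z$. Among the other vertices, make $\{x,-x\}$ a pair whenever both are present, and declare the rest heavy. The vertices of a pair are non-adjacent, because $0\notin S$ and $x\notin Z$.

*The axioms.* A witness of an edge $xy$ has the form $s=u+v$ with $u\in\{\pm x\}$ and $v\in\{\pm y\}$. Each of
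$$(u,v),\qquad(u,-v),\qquad(-u,v)\tag{3}$$
is then an edge whenever its endpoints are distinct elements of $B$, and $(x,y)$ is one of the three. This gives (P1).

If $s$ is not popular, then the two values of $\delta$ on each couple in (3) sum to at most $1$. Hence
$$\delta(x)+\delta(y)\le1,\qquad \delta(x)+\delta(-x)+\delta(y)+\delta(-y)\le2,$$
so $x$ or $y$ is thin. Thus all witnesses of edges between non-free vertices are popular. By (3),
$$-(x+y)\in S'\quad\text{whenever }x,y\text{ are non-free partners}.\tag{4}$$

Suppose (P2) fails for partners $y,z$ of $x$. Then $s_1=-(x+y)$ and $s_2=-(x+z)$ lie in $S'$, and so does some $s_3=\pm y\pm z$. If $s_3=\pm(y-z)$, then $s_3=\pm(s_2-s_1)$, contradicting sum-freeness of $S$. Otherwise $2x=-s_1-s_2\pm s_3$, contradicting $x\notin Z$. So (P2) holds. Condition (P3) is vacuous.

*The weight.* Put $\psi(x)=3$ if $x$ is thin, $\psi(x)=2$ if $-x$ is thin but $x$ is not, and $\psi(x)=0$ otherwise. Let $N_0$ count the nonzero classes $\{x,-x\}$ with no thin element. The weight is at most
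$$3N_0+\sum_{x\in B}\psi(x)+3|Z|\ \le\ 3N_0+\sum_{x\in G}\delta(x)\psi(x)+15\varepsilon n+o(n).$$

Each class counted by $N_0$ lies in $D$, and so contributes $3$ to $w_0(D)$. For any other class, the definition of thinness gives $\delta(x)\psi(x)\le2$ for each element, and $\delta(x)\psi(x)+\delta(-x)\psi(-x)\le3$. Hence $3N_0+\sum\delta\psi\le w_0(D)+O(1)$. Finally, Lemma 3.1 and property 1 give $w_0(D)\le(n+n/\ell)/2+2\varepsilon n$. ∎

Lemma 3.2, Proposition 3.4 and Theorem 2.1 prove the upper bound in Theorem 4.

## 4. Rough structure

From now on $G=\mathbb Z_p$. In Case II, every family we count is understood to consist of symmetric sets. Define the *norm* of a family $\mathcal A$ by
$$\|\mathcal A\|=|\mathcal A|\,\beta^{-p/(2q)}.$$

**Proposition 4.1.** In both cases, the family of maximal sum-free sets has norm at most $e^{o(p)}$. For each $\gamma>0$, those with no $\gamma p$-standard dilate have norm $O_\gamma(e^{-c_\gamma p})$, where $c_\gamma>0$.

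*Proof.* We may assume $\gamma$ is small. Take $\varepsilon$ much smaller than $\gamma$, and fix a triple $(S,F,B)$. We first construct a set $W\subseteq B$ with the following property.

> (★) For each $x\in W$ there is exactly one $s\in S$ with $x+s\in W$. The map $x\mapsto x+s$ permutes $W$ in cycles of length $3$ (Case I) or $2$ (Case II).

*Case I.* Use Proposition 3.4, and let $W$ be the union of $t(L_S[B])$ disjoint prisms with no edges between them. If $x$ and $y=x+s$ lie in $W$, they lie in the same prism. By (3), $-y$ is then the partner of $x$ in that prism. Conversely, by (4), the negative of this partner lies in $x+S$. So the map moves each vertex two steps around the complementary $6$-cycle, and (★) holds.

By Theorem 2.1, the sets arising from this triple have norm at most
$$\rho^{-19\varepsilon p}\,\theta^{(|W|-p/3)/6}.\tag{5}$$

*Case II.* Here $S$ and $B$ are symmetric. Form the graph on the classes $\{\pm x\}\subseteq B$, in which distinct classes are adjacent if $L_S[B]$ has an edge between them. Symmetric maximal independent sets of $L_S[B]$ give distinct maximal independent sets of this graph.

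With $\delta,D,S',Z$ as above, declare $\{\pm x\}$ free if $\delta(x)\le1/2$ or $x\in Z$. Edges between non-free classes have only popular witnesses. In a triangle of non-free classes we could choose representatives with $-(x+y),-(x+z)\in S'$. The argument for (P2) then gives a contradiction. So Lemma 2.2 applies.

Use property 2 of Lemma 3.3, with $\psi=2$ where $\delta\le1/2$ and $\psi=1$ elsewhere. Since $|D|\le(p+1)/3+\varepsilon p$, the weight is at most
$$\tfrac12(|D|+15\varepsilon p)+|Z|\le p/6+9\varepsilon p.$$

Let $W$ be the union of the classes in a largest induced matching on the non-free classes. If $\{\pm x\}$ is matched to $\{\pm y\}$, then $y-x$ or $-y-x$ lies in $S$. If both did, both would be popular, and $x$ would lie in $Z$. This gives (★). The sets arising from this triple have norm at most
$$(7/5)^{9\varepsilon p}(50/49)^{(|W|-p/3)/4}.\tag{6}$$

Since $|W|\le(p+1)/3$ and $\varepsilon$ is arbitrary, (5) and (6) prove the first assertion. They also show that the triples with $|W|<(1/3-\gamma)p$ contribute exponentially small norm.

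Consider any other triple. By Lev's theorem we may dilate so that $F\cup B\subseteq J:=J_{\gamma p}$. Put $N=|J|$, so that $|J\setminus W|\le4\gamma p$. Represent the elements of $S$ in $(-p/2,p/2)$. By (★), the sets $W_s=\{x\in W:x+s\in W\}$, for $s\in S$, partition $W$.

If $s>0$, then $W_s$ lies in the initial segment of $J$ of length $\max(0,N-|s|)$, and misses at most $8\gamma p$ of that segment. If $s<0$, the same holds for the final segment. Call $s$ *inner* if $N-|s|>16\gamma p$. Since the $W_s$ are disjoint, there is at most one inner element of each sign.

The non-inner elements lie in $J_{16\gamma p}$, and their sets $W_s$ together have at most $32\gamma p$ elements. So some cycle in (★) uses only inner steps. These steps sum to zero as integers. After negating if necessary, they are $a,a,-2a$ in some order in Case I, and $a,-a$ in Case II, with $a>0$. Thus the inner elements are exactly those of $\Sigma_a$. Finally,
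$$|W|=\sum_s|W_s|=2N-qa/3+O(\gamma p),$$
so $qa=p+O(\gamma p)$.

Every set arising from this triple therefore has an $O(\gamma p)$-standard dilate, with an absolute implied constant. Rescaling $\gamma$ finishes the proof. ∎

## 5. Exact asymptotics

Put $K=10^4$, and let $k$ be an integer with $16\le k\le p/K$. Let $\mathcal M(p,k)$ be the family of $k$-standard sets that are maximal among the sum-free subsets of
$$\Omega=\Sigma_a\cup J_k .$$
The parameter $a$ is determined by the set. In Case II we use the following observation. If $A$ is symmetric and $A\cup\{x\}$ is sum-free, then so is $A\cup\{\pm x\}$, because $p>3$. Hence symmetric sets have symmetric maximal extensions.

### Core and bulk

Fix $a$ with $|p-qa|\le k$. For $x\in J_k$, put $u(x)=x-p/2\in\mathbb Z+\frac12$. The *bulk* is the set of $x\in J_k$ for which $u(x)$ is at distance more than $10k$ from $\frac a2\mathbb Z$. The rest of $\Omega$, including the seeds, is the *core*. The core has at most $150k$ elements.

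The number $qa/6$ lies in $\frac a2\mathbb Z$ and is within $k/6$ of $p/6$. So the bulk lies in $J_0$ and is the disjoint union of the *cells*
$$O_v=\begin{cases}p/2+\{\pm v+ja:\ j=-1,0,1\}&\text{(Case I)},\\ p/2+\{\pm v,\ \pm(a-v)\}&\text{(Case II)},\end{cases}$$
where $v\in\mathbb Z+\frac12$ and $10k<v<a/2-10k$. There are $\lfloor a/2\rfloor-20k$ cells.

Consider a Schur triple in $\Omega$.

* If no entry is a seed, then $u(x)+u(y)-u(z)=\pm p/2$. So every entry has $|u|\ge p/6-2k$ and lies in the core.
* If two entries are seeds, the third is congruent to $ja$ with $|j|\le4$. It lies in the core, because $p/2$ is within $k/2$ of $qa/2$.
* If exactly one entry is a seed $s$, the other two satisfy $u(x)\pm u(y)=s$ as real numbers, in some order. So they lie both in the core or both in one cell.

In Case I, the link graph of $\Sigma_a$ on a cell is a prism. It consists of the triangles $\{v+ja\}$ and $\{-v+j'a\}$, joined by the matching $j+j'\in\{1,-2\}$. In Case II it is complete bipartite, with parts $p/2+\{\pm v\}$ and $p/2+\{\pm(a-v)\}$. In both cases it has $\beta$ maximal independent sets, each of size two.

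It follows that $\mathcal M(p,k)$ splits into *fibres*. A fibre is specified by $a$ and by a maximal sum-free subset of the core that contains $\Sigma_a$ (and is symmetric in Case II). Its members arise by choosing one of $\beta$ options independently in each cell.

**Lemma 5.1.** Let $p\equiv p'\pmod{2q}$, with $p,p'\ge Kk$. There is a norm-preserving bijection between the fibres of $\mathcal M(p,k)$ and those of $\mathcal M(p',k)$. It preserves the property of being $k'$-standard, for each $k'\le k$. In Case II it also preserves the property $\Omega\subseteq A\cup(A+A)$.

*Proof.* Put $b=p-qa$, and match $a$ with $a'=(p'-b)/q$. Then $a'\equiv a\pmod2$, so $\lfloor a/2\rfloor-p/(2q)$ is unchanged. Hence the norm of a fibre is unchanged.

Represent core elements in $[0,p)$. Each is uniquely of the form $ja/2+z$ with $0\le j<2q$ and $|z|\le11k$. The set of labels $(j,z)$ that occur depends only on $k$, $b$ and the parity of $a$. So does the set of labels of core elements in $J_{k'}$.

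We have $p=2q(a/2)+b$ and $a/2>34k$. So three core elements satisfy $x_1+x_2=x_3$ in $\mathbb Z_p$ exactly when
$$(j_1+j_2-j_3,\ z_1+z_2-z_3)\in\{(0,0),(2q,b)\}.$$
In Case II, negation acts by $(j,z)\mapsto(2q-j,b-z)$. Identifying equal labels therefore matches the fibres.

The stated properties depend only on the core. For the last one, note that in Case II every bulk element outside $A$ lies in $A+\Sigma_a$. ∎

*Proof of the lower bound in Theorem 4.* Use Case I in $\mathbb Z_\ell$, with $k=16$. Take a surjective homomorphism $\varphi:G\to\mathbb Z_\ell$ and an element $g$ with $\varphi(g)=a$. Let $V$ be the preimage of the bulk, so $|V|=(1/3-O(1/\ell))n$.

By projection, every Schur triple in $\{g,-2g\}\cup V$ has exactly one entry in $\{g,-2g\}$. The link graph on $V$ is a disjoint union of prisms $\{\pm x+jg:|j|\le1\}$. Together with $g$ and $-2g$, its $6^{|V|/6}$ maximal independent sets extend to distinct maximal sum-free sets. This is the construction of [2], pulled back to $G$. ∎

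### Removing exceptional sets

Call $A$ *ambiguous* if, for some $d\notin\{0,\pm1\}$, the set $dA$ has at most two elements outside $J_{p/K}$.

**Lemma 5.2.** Let $p/(4K)\le k'\le k\le p/K$. The sets in $\mathcal M(p,k)$ that are ambiguous, or not maximal in $\mathbb Z_p$, or not $k'$-standard, have norm $O(e^{-cp})$.

*Proof.* Extend each $A\in\mathcal M(p,k)$ to a maximal sum-free set $A^*$, symmetric in Case II. Since $A=A^*\cap\Omega$, this map is at most $(2k+1)$-to-one. So $\|\mathcal M(p,k)\|\le e^{o(p)}$ by Proposition 4.1.

For $d\notin\{0,\pm1\}$, summing geometric series gives
$$\Big|\sum_{x\in J_0}e^{2\pi ix/p}\Big|=\Big(\frac{\sqrt3}{2\pi}+o(1)\Big)p,\qquad \Big|\sum_{x\in dJ_0}e^{2\pi ix/p}\Big|\le\Big(\frac1{2\pi}+o(1)\Big)p .$$
Hence $|dJ_0\setminus J_0|\ge0.05p$. So at least $0.03p$ bulk elements $x$ have $dx\notin J_{p/K}$, and these meet at least $0.005p$ cells.

A uniformly random member of a fibre contains each bulk element with probability at least $1/3$, independently for different cells. A union bound over $d$ shows that it is ambiguous with probability $O(e^{-cp})$. So the ambiguous sets have norm $O(e^{-cp})$.

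Now let $A$ be unambiguous, and suppose $dA^*$ is $k'$-standard. Then $d=\pm1$. In Case I, $d=-1$ is impossible, because $-a$ lies in no $k'$-standard set. So in both cases $A^*$ itself is $k'$-standard, necessarily with the same seeds as $A$. Thus $A^*\subseteq\Omega$, and $A=A^*$ is both maximal and $k'$-standard.

Therefore, for each remaining exceptional $A$, the set $A^*$ has no $k'$-standard dilate. Apply Proposition 4.1 with $\gamma=1/(4K)$. ∎

Fix a residue $r$ modulo $2q$, and consider primes $p\equiv r$. From now on $k$ is a power of two, and $k_0$ is the largest power of two not exceeding $p/K$.

For $k<k_0$, let $\mathcal E(p,k)$ consist of the sets in $\mathcal M(p,2k)$ that are not $k$-standard. By Lemma 5.1, its norm does not depend on $p$. For large $k$ we may therefore compute it at a prime $p'\equiv r$ in $[2Kk,4Kk]$. There Lemma 5.2 applies, and gives
$$\|\mathcal E(p,k)\|=O(e^{-ck}).\tag{7}$$

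For powers of two $k\le k_1\le k_0$, every $k$-standard member of $\mathcal M(p,k_1)$ belongs to $\mathcal M(p,k)$. Summing (7) over dyadic scales therefore gives
$$\|\{A\in\mathcal M(p,k_1):A\text{ is not }k\text{-standard}\}\|=O(e^{-ck}).\tag{8}$$

*Proof of Theorem 1.* By Lemma 5.1, $m(k)=\|\mathcal M(p,k)\|$ depends only on $k$ and $r$. It is positive, because $\Sigma_a$ is sum-free. Extending sets within $\Sigma_a\cup J_{2k}$ injects $\mathcal M(p,k)$ into $\mathcal M(p,2k)$. With (7), this gives
$$m(k)\le m(2k)\le m(k)+O(e^{-ck}).$$
So in both cases $m(k)=m_\infty+O(e^{-ck})$, with $0<m_\infty<\infty$.

Now take Case I. By Proposition 4.1 and Lemma 5.2, up to an error of norm $O(e^{-cp})$, the maximal sum-free sets are the dilates of the unambiguous members of $\mathcal M(p,k_0)$. For such a member $A$, the set $dA$ is $k_0$-standard only when $d=1$. So all these dilates are distinct, and Theorem 1 holds with $C_r=m_\infty$. ∎

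## 6. Symmetric complete sets

We work in Case II. Complete sum-free sets are maximal, so it remains to count the complete members of $\mathcal M(p,k_0)$. Extend the notation $O_v=p/2+\{\pm v,\pm(a-v)\}$ to all $v\in\mathbb Z+\frac12$ with $0<v<a/2$.

**Lemma 6.1.** Let $A$ be a random symmetric set whose intersections with the sets $O_v$ are independent. Let $z\ne0,\pm a$ be an integer with $|z|=p/3-\lambda$, where $\lambda\ge100$. Suppose that all but at most $\lambda/10$ elements of $J_0$ lie in some $O_v$ and belong to $A$ with probability at least $1/2$. Then
$$\Pr[z\notin A+A]\le(3/4)^{\lambda/30}.$$

*Proof.* There are at least $\lambda-1$ couples $(x,x+z)$ in $J_0$. If both entries lie in one $O_v$, then $2u(x)+z\in\{0,\pm a\}$, which happens at most three times. Discard these couples, and those containing an exceptional element. At least $\lambda/2$ remain.

Each $O_v$ meets at most eight couples. So we can greedily choose at least $\lambda/30$ couples such that no $O_v$ meets two of them. They lie in $A$ independently, each with probability at least $1/4$. If any of them does, then $z\in A-A=A+A$. ∎

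*Proof of Theorem 2.* Let $\mathcal C_p$ be the family of complete members of $\mathcal M(p,k_0)$. By Proposition 4.1 and Lemma 5.2, exactly as in the proof of Theorem 1,
$$f_{\rm sc}(\mathbb Z_p)=\tfrac12(p-1)\,2^{p/12}\big(\|\mathcal C_p\|+O(e^{-cp})\big).$$
The factor $1/2$ appears because $d$ and $-d$ give the same dilate.

*Convergence.* Let $\mathcal C(p,k)$ consist of the $A\in\mathcal M(p,k)$ with $\Omega\subseteq A\cup(A+A)$. By Lemma 5.1, its norm $h(k)$ depends only on $k$ and $r$. We claim that
$$\|\mathcal C_p\|=h(k)+O(e^{-ck})\qquad(2^{15}\le k\le k_0).\tag{9}$$

Every $k$-standard member of $\mathcal C_p$ lies in $\mathcal C(p,k)$. So $\|\mathcal C_p\setminus\mathcal C(p,k)\|=O(e^{-ck})$ by (8).

Conversely, let $A\in\mathcal C(p,k)\setminus\mathcal C_p$. Then $A+A$ misses some $z\ne0,\pm a$ with $|z|=p/3-\lambda$ and $\lambda>k$. Put $j=k/2^{11}$. By (8), apart from a family of norm $O(e^{-ck})$, the set $A$ is $j$-standard and so lies in $\mathcal M(p,j)$.

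Lemma 6.1 applies to a uniformly random member of any fibre of $\mathcal M(p,j)$, since the core has at most $150j<\lambda/10$ elements. Summing over $z$, such a missing element exists with probability $O(e^{-ck})$. As $m(j)\le m_\infty$, this proves (9).

Applying (9) to two values of $k$ with the same large $p$ shows that $h(k)=h_\infty+O(e^{-ck})$ for some $h_\infty$. Taking $k=k_0$ gives $\|\mathcal C_p\|=h_\infty+O(e^{-cp})$.

*Positivity.* Fix a large constant $L_0$. Choose an even $a$ with $L:=a-p/6\in[L_0,L_0+2]$. Then the sets $O_v$ partition $\{x:|x-p/2|<a\}$, which contains $J_0$. Let $A$ consist of $\pm a$ together with one of the halves
$$p/2+\{\pm v\},\qquad p/2+\{\pm(a-v)\}$$
of each $O_v$. Take the first half if $v<L$ or $v=3L$. Otherwise choose uniformly and independently. There are at least $2^{p/12-L-2}$ equally likely outcomes.

The choices for $v<L$ ensure that $A\setminus\{\pm a\}\subseteq J_0$. The choice for $v=3L$ ensures that $\pm2a\notin A$.

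Every outcome is sum-free. By symmetry, it suffices to check that no three elements sum to zero.

* Three elements of $J_0$ have sum strictly between $p$ and $2p$.
* A zero sum with exactly one seed would use both halves of some $O_v$.
* A zero sum with two seeds would require $0$ or $\pm2a$ to lie in $A$.

Every element of $O_v\setminus A$ lies in $A+\{\pm a\}$, and $0\in A+A$. Every other $z\notin A$ has $|z|=p/3-\lambda$ with $\lambda>L$. Lemma 6.1 applies, with $\pm2a$ as the only exceptional elements. For large $L_0$, summing over $z$ shows that $A$ is complete with probability at least $1/2$.

Hence $h_\infty\ge2^{-L_0-5}>0$, and Theorem 2 holds with $D_r=h_\infty/2$. ∎

*Proof of Theorem 3.* We may assume that $k$ is a large power of two. By Proposition 4.1, estimate (8), and the positivity of $C_r$ and $D_r$, all but a proportion $O(e^{-ck})$ of the sets in question have a dilate in $\mathcal M(p,k)$. Such a dilate has two elements in each cell and $O(k)$ elements in the core. Its size is therefore $a+O(k)=p/q+O(k)$. ∎
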